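# Multidimensional magnetic Schrödinger operator: the non-full-rank case by a sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ivrii's spectral asymptotics with remainder $O(h^{1-d}+\mu^rh^{1-r-q})$ for the $d$-dimensional Schrödinger operator whose strong magnetic field has constant rank $2r$, where $q=d-2r$. The proof covers all $\mu\ge1$: unconditionally for $q\ge3$, and under microhyperbolicity for $q=2$. For $q=1$ it gives only the general, non-sharp estimate. A commutator sum rule replaces canonical forms and propagation of singularities.

## 0. Introduction

### 0.1. Preface

We study the operator
$$A=\sum_{j,k\le d}P_jg^{jk}(x)P_k+V(x),\qquad P_j=hD_j-\mu V_j(x),\qquad 0<h\ll1,\ \mu\ge1.\tag{0.1}$$
The matrix $F_{jk}=\partial_kV_j-\partial_jV_k$ has constant rank $2r$, and $q=d-2r\ge1$. With $\mathsf g=(g^{jk})$, the nonzero eigenvalues of $\mathsf gF$ are $\pm if_1,\dots,\pm if_r$. Let $e(x,y,0)$ be the kernel of $1_{A<0}$, and let $\mathcal N^{\rm MW}$ be the magnetic Weyl expression (0.8).

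The main result of Ivrii [I1] (see also [I2]) is
$$\mathsf R^{\rm MW}:=\Bigl|\int\bigl(e(x,x,0)-h^{-d}\mathcal N^{\rm MW}(x)\bigr)\psi(x)\,dx\Bigr|\le C\bigl(h^{1-d}+\mu^rh^{1-r-q}\bigr).\tag{0.2}$$
It holds without non-degeneracy conditions if $q\ge3$, and under microhyperbolicity if $q=1,2$. His proof reduces $A$ to a canonical form, analyses resonances between the $f_j$, and studies propagation in five ranges of $\mu$.

Theorem 4.2 below proves (0.2) for $q\ge3$ and for microhyperbolic $q=2$, for all $\mu\ge 1$ and with the smoothness used in [I1]. It applies to $A$ itself, not only to framing approximations. It also recovers the general non-sharp bounds for $q=2$ and, when $\mu\ge h^{-1/2}$, for $q=1$.

**We do not prove the sharp estimate for $q=1$.** Nor do we treat the further refinements in [I1] involving extra smoothness, constant multiplicities, correction terms or degenerating fields.

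The idea is as follows. The momenta $\xi$ along $\operatorname{Ker}F$ commute with every $P_j$, so for bounded $\mu h$ their commutators with $A$ are $O(h)$. The identity $\operatorname{Tr}[x_k,\cdot]=0$ then acts as an integration by parts in $\xi$. Its error is a small multiple of the number of eigenvalues near $0$, and can be absorbed. After a few such integrations the step function is smooth enough for the coefficients to be frozen. Resonances never appear.

Several ingredients come from earlier work:

- Sum rules of this kind were used for universal eigenvalue inequalities by Harrell and Stubbe [HS, St].
- The zones $|\xi|\asymp\rho$, their energy scale $h/\rho$, and the parity cancellation are Ivrii's.
- Freezing to Landau Hamiltonians is used in [CdV, Ch], and reduction to the lowest Landau level in [LSY].
- Bounds on commutators with spectral projectors by local eigenvalue counts appear in [CL].
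- The absorption step is modelled on the bootstrap proofs of local laws for random matrices.
- The localization in Section 4 is Levitan's wave-equation argument.

No result of [I1, I2] is used.

### 0.2. Assumptions

As in [I1], the coordinates $x=(x',x'')\in\mathbb R^q\times\mathbb R^{2r}$ and the gauge are adapted to $\operatorname{Ker}F$:
$$V_j=0\quad(j\le q),\qquad V_j=V_j(x'')\quad(j>q).\tag{0.3}$$
Put
$$W=V+\mu h\sum_j f_j,\qquad W_\alpha=W+2\mu h\sum_j\alpha_jf_j\quad(\alpha\in\mathbb Z_+^r).$$
Let $C^{1,\log}$ consist of the functions whose gradient is bounded and has modulus of continuity $1/\log(e+1/t)$. This is the class $\mathscr C^{1,1}$ of [I1]. We assume that in a ball $\mathcal B$, uniformly in $h$ and $\mu$,
$$\mathsf g\ge c^{-1},\quad f_j\ge c^{-1},\quad\text{and } g^{jk},\ \partial V_j,\ W\text{ are bounded and lie in }C^{1,\log},\tag{0.4}$$
$$|\partial^2g^{jk}|+|\partial^3V_j|\le c.\tag{0.5}$$
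The operator $A$ is any self-adjoint operator given by (0.1) on $C_0^\infty(\mathcal B)$, and $\psi\in C_0^\infty(\mathcal B)$.

**Remark 0.1.** For large $\mu h$ this is the Schrödinger–Pauli setting. For bounded $\mu h$, the condition on $W$ is a condition on $V$, and the proof needs only $c/h$ on the right of (0.5). It therefore also covers the framing operators obtained by mollifying $C^{1,\log}$ coefficients at scale $h$.

### 0.3. Pilot-model

Define $A_y$ by freezing $g^{jk}$ and $V$ at $y$ and linearizing $V_j$ at $y$. Denote its momenta by $\bar P_j$. Put $\xi=hD_{x'}$ and $(g_{jk})=\mathsf g^{-1}$, and let $(\mathsf k^{jk})$ be the inverse of $(g_{jk})_{j,k\le q}$.

A shear $x'\mapsto x'+Lx''$ makes the frozen metric block-diagonal without changing $\xi$. Then
$$A_y=K_y(\xi)+H_y,\qquad K_y=\sum\mathsf k^{jk}(y)\xi_j\xi_k,\qquad H_y=W(y)+\sum_{j\le r}Z_j^*Z_j,\tag{0.6}$$
with commuting annihilation operators satisfying $[Z_j,Z_k^*]=2\mu hf_j\delta_{jk}$. With $\mathsf f=|\det(F_{jk})_{j,k>q}|^{1/2}$, the Landau density of states gives
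$$h^d\,\Phi(\xi,H_y)(y,y)=(2\pi)^{r-d}(\mu h)^r\mathsf f(y)\sum_\alpha\int\Phi(\xi,W_\alpha(y))\,d\xi.\tag{0.7}$$
In particular, with $\varpi_q$ the volume of the unit ball in $\mathbb R^q$,
$$\mathcal N^{\rm MW}(y):=h^d1_{A_y<0}(y,y)=\varpi_q(2\pi)^{r-d}(\mu h)^r\sum_\alpha(-W_\alpha)_+^{q/2}f_1\cdots f_r\sqrt{\det(g_{jk})}.\tag{0.8}$$

### 0.4. Microhyperbolicity

We use this condition only through its consequence
$$\operatorname{mes}\{x\in\mathcal B:|W_\alpha(x)|\le t\}\le Ct\qquad\text{for all }\alpha\text{ and }t>0.\tag{0.9}$$
To derive (0.9), recall that in [I1] one has $|V|\ge\epsilon$, and the $f_j$ are the eigenvalues of Hermitian blocks $a_{\mathfrak m}(x)$. For each distribution of the energy $-V$ among the blocks, there is a direction $\ell$ such that $\sum_{\mathfrak m}\langle\ell(a_{\mathfrak m}/|V|)\zeta_{\mathfrak m},\zeta_{\mathfrak m}\rangle\ge\epsilon$ for all $\zeta$ with that distribution.

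By the min-max principle, $\ell(f_j/|V|)$ is at least the least eigenvalue of the corresponding $\ell(a_{\mathfrak m}/|V|)$. So $W_\alpha/|V|$ increases at a definite rate along some direction, in a fixed neighbourhood of any point where $W_\alpha$ is small. Fubini's theorem gives (0.9). For large $\mu h$ the condition of [I1] is $|W|+|\nabla W|\ge\epsilon$, which gives (0.9) directly.

### 0.5. Plan of the paper

Sections 1 and 2 treat bounded $\mu h$: the first freezes coefficients, and the second proves and applies the sum rule. Section 3 reduces large $\mu h$ to the case $r=0$. Section 4 localizes and states the main theorem.

## 1. Weak to very strong magnetic field: calculations

### 1.1. Preliminary remarks

Until Section 4, the assumptions hold on all of $\mathbb R^d$, except that $W$ is confining: $W\ge c^{-1}|x|-c$ and $|W(0)|\le c$. In Sections 1 and 2 we assume $\mu h\le C_0$. We allow $r=0$, and then set $\mu=h^{-1}$.

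The spectrum is discrete: $Au_m=\lambda_mu_m$, with exponentially decaying orthonormal $u_m$. Fix $C_1$ with $A\ge-C_1$ and $W\ge-C_1$. Write
$$\tau=h^d\operatorname{Tr},\qquad\|U\|_2^2=\tau(U^*U),\qquad U_{mn}=\langle Uu_n,u_m\rangle,\qquad\dot U=ih^{-1}[A,U],\qquad R=(A-z)^{-1}.$$
Let $H^1$ have the norm $\|u\|_1=\|u\|+\|Pu\|$, and let $H^{-1}$ be its dual. In Sections 1 and 2, $U=O(\epsilon)$ means $\|U\|_{H^1\to H^{-1}}\le C\epsilon$. For bounded $z$,
$$[R,U]=ihR\dot UR,\qquad|\lambda_m-\lambda_n||U_{mn}|=h|\dot U_{mn}|,\qquad\|R\|_{H^{-1}\to H^1}\le C|\operatorname{Im}z|^{-1}.\tag{1.1}$$

The diamagnetic Golden–Thompson inequality [CSS] states that $\operatorname{Tr}e^{-t(P^2+V)}\le(4\pi th^2)^{-d/2}\int e^{-tV}dx$. For any $\mu$ it gives
$$\tau(1_{A\le b})\le Cb^{2d}\qquad\text{for }b\ge\epsilon(1+\mu h).\tag{1.2}$$

Fix a large $N$. Let $\mathcal F_\eta$ consist of the functions $G$ supported in $[-\eta,\eta]$ with $|G^{(k)}|\le C\eta^{-k}$ for $k\le N$. By the Helffer–Sjöstrand formula [DS, Ch. 8], such $G$ can be written as
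$$G(\lambda)=\int_{|z|\le2\eta}\frac{dm(z)}{\lambda-z},\qquad\int\Bigl(\frac\eta{|\operatorname{Im}z|}\Bigr)^{N-2}|dm|\le C\eta.\tag{1.3}$$

All energy scales $\eta$ below are bounded. We take $C_2$ much larger than them and than $C_1$, and put $\Pi=1_{A\le C_2}$. Define a measure $\nu$ by
$$\int G\,d\nu=(\mu h)^r\sum_\alpha\int_{\{W_\alpha\le2C_2\}}G(W_\alpha(x))\,dx.$$
Counting the indices $\alpha$ shows that
$$\nu(\mathbb R)\le C,\qquad\nu(I)\le C(|I|+\mu h)\quad\text{for every interval }I.\tag{1.4}$$
Finally, put $p(t)=(1+t^2)^{-1}$.

### 1.2. Parametrix

For real $\Theta\in C_0^\infty(\mathbb R)$ put $e_y=\Theta(A_y)\delta_y$ and $Tu(y)=\langle u,e_y\rangle$.

**Proposition 1.1.** *We have $\|T-\Theta(A)\|\le Ch$. Here the conditions on $V$ may be relaxed to its being Lipschitz and bounded below.*

*Proof.* Put $t=x-y$ and $\Gamma_y=(A_y-\bar z)^{-1}\delta_y$. The standard constant-coefficient kernel bounds (Mehler's formula and the Combes–Thomas estimate) give, for each $k$,
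$$|\Gamma_y|+|\bar P\Gamma_y|\le C|\operatorname{Im}z|^{-C}h^{-d}|t/h|^{1-d}\langle t/h\rangle^{-k}.$$
For $u\in C_0^\infty$ and $v=Ru$ we have $\langle u,\Gamma_y\rangle-v(y)=\langle(A-A_y)v,\Gamma_y\rangle$. Write the right side as a quadratic form. Since $|P-\bar P|\le C\mu|t|^2\le Ch|t/h|^2$, it is at most
$$Ch\int\langle t/h\rangle^4(|\Gamma_y|+|\bar P\Gamma_y|)(|v|+|Pv|)\,dx.$$
By Young's inequality its $L^2(dy)$ norm is at most $Ch|\operatorname{Im}z|^{-C}\|u\|$. Now apply (1.3) to $\Theta$. ∎

In Sections 1 and 2, take $\Theta$ supported in $[-2C_2,2C_2]$ and equal to $1$ on $[-C_2-1,C_2+1]$. Then $\|\Pi-T^*\Pi\|\le Ch$. So (0.7) and (1.2) give, for any bounded multiplier $\phi$,
$$\|\phi(\xi)\Pi\|_2^2\le C\int_{|\xi|\le C}|\phi|^2d\xi+Ch^2\sup|\phi|^2.\tag{1.5}$$

### 1.3. Zones

Let
$$\rho_0^2=\max\bigl(h^{2/3},\min(\mu^{-1},h^{1/2})\bigr),$$
and let $\rho$ run over the numbers $2^k\rho_0\le C$, $k\ge0$. There are $O(|\log h|)$ of them.

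A *$\rho$-symbol* is $\phi=\phi^0(\xi/\rho)$, where $\phi^0$ is real, lies in a bounded subset of $C_0^\infty$, and is supported in $\{\frac12\le|\xi|\le2\}$. If $\rho=\rho_0$, the support may be $\{|\xi|\le2\}$.

Choose even $\rho$-symbols $\chi_\rho$ with $\sum\chi_\rho^2+\chi_\infty^2=1$, where $|\xi|$ is so large on $\operatorname{supp}\chi_\infty$ that $A-2$ is coercive there. Pairing $(A-\lambda_m)\chi_\infty u_m=[A,\chi_\infty]u_m$ with $\chi_\infty u_m$ gives
$$\tau(\chi_\infty^21_{A\le2})\le Ch^2.\tag{1.6}$$

A *test operator* is $a=\phi_1(\xi)\psi(x)\phi_2(\xi)$, where $\psi$ is bounded and Lipschitz, and $\phi_1,\phi_2$ are $\rho$-symbols that are both even or both odd. Put
$$\tau_0(a,G)=h^d\int\psi(y)\,\bigl(\phi_1\phi_2G(A_y)\bigr)(y,y)\,dy,\qquad\Delta(a,G)=\tau(aG(A))-\tau_0(a,G).$$

Let $\tilde\chi$ be a smooth cutoff to a slightly larger zone, equal to $1$ within distance $\rho/4$ of the supports of all $\rho$-symbols. Define the weight
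$$w=w_\rho(\xi)=\tilde\chi+|\log h|^{-1}\langle\xi/\rho\rangle^{-1}+\rho.$$
Let $\mathcal O$ be the class of forms $U$ with $|\langle Uu,v\rangle|\le C\|wu\|_1\|wv\|_1$.

**Proposition 1.2.** *Let $\phi$ be a $\rho$-symbol, $a$ a test operator, and $c\in C^{1,\log}$.*

(i) *$\|w^{-1}[\phi,c]w^{-1}\|\le Ch/\rho$.*

(ii) *$\mathcal O$ is stable under multiplication by bounded Lipschitz functions. We have $a\in\mathcal O$ and $\dot\phi,\dot a\in\rho^{-1}\mathcal O$. For bounded $c$ we have $[c,a],[cP_m,a]\in h\rho^{-1}\mathcal O$.*

(iii) *$\|wu_m\|_1\le C\|wu_m\|$ if $\lambda_m\le C_2$.*

*Proof.* Multipliers are averages of translations. Hence $\|[\phi,c]\|+\|[w,c]\|\le Ch\rho^{-1}\|\nabla c\|_\infty$ for Lipschitz $c$.

(i) Split $c=c_1+c_2$, where $c_1$ is the mollification in $x'$ with frequencies at most $\rho/(8h)$. Then $[\phi,c_1]=\tilde\chi[\phi,c_1]\tilde\chi$. Since $h/\rho\le h^{2/3}$,
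$$|c_2|\le Ch\rho^{-1}|\log h|^{-1},\qquad|\nabla_{x'}c_2|\le C|\log h|^{-1}.$$
Commuting $\xi$ through $c_2$ gives $\|\phi c_2\langle\xi/\rho\rangle\|\le Ch\rho^{-1}|\log h|^{-1}$. The same bound holds for the adjoint, and (i) follows.

(ii) Stability follows from $\|[w,c]\|\le Ch/\rho\le C\min w$. By (0.3), the $P_j$ commute with multipliers, so $[A,\phi]=\sum P_j[g^{jk},\phi]P_k+[V,\phi]$. Now use (i) and the Leibniz rule.

(iii) Pair $(A-\lambda_m)wu_m=[A,w]u_m$ with $wu_m$. Use $[A,w]=O(h/\rho)$ and $h\rho^{-1}\|u_m\|_1\le C\|wu_m\|$. ∎

### 1.4. Freezing the coefficients

For $\eta\ge\rho^2$ put $\varepsilon_1=\min(\mu^{-1},h/\eta)$ and $\varepsilon=h/\rho+\varepsilon_1$. Then $\varepsilon\le Ch^{1/3}$ and $\varepsilon/\eta\le C\rho_0^2/\rho^2$.

**Proposition 1.3.** *If $\eta\ge\rho^2$ and $G\in\mathcal F_\eta$, then*
$$|\Delta(a,G)|\le C\frac\varepsilon\eta\Bigl(\frac1{|\log h|}+\frac\varepsilon\eta\Bigr)\rho^q\int p(\lambda/\eta)\,d\nu(\lambda)+Ch\rho^{(\min(q,2)-1)/2}.\tag{1.7}$$

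*Proof. Step 1.* By (1.1) and Proposition 1.2, $\|(1-\Theta(A))\phi\Pi\|_2\le Ch\rho^{-1}\|w\Pi\|_2$. By (1.5), $\|w\Pi\|_2\le C\rho^{1/2}$ and $\|\phi\Pi\|_2\le C\rho^{\min(q,2)/2}$. Proposition 1.1 then gives $\|(1-T)\phi\Pi\|_2\le Ch\rho^{-1/2}$.

Therefore, up to the last term in (1.7), $\tau(aG(A))$ equals
$$\tau\bigl(\psi T\phi_2G(A)\phi_1T^*\bigr)=h^d\int\psi(y)\langle G(A)\phi_1e_y,\phi_2e_y\rangle\,dy.$$
With $A_y$ in place of $A$, this is $\tau_0(a,G)$.

*Step 2.* Fix $y$ and $|z|\le2\eta$. We suppress powers of $\eta/|\operatorname{Im}z|$, which (1.3) absorbs. Put $t=x-y$, $R_y=(A_y-z)^{-1}$ and
$$n=h^{-d}\rho^q(\mu h)^r\sum_{W_\alpha(y)\le2C_2}p(W_\alpha(y)/\eta).$$
We claim that $u=R_y\phi e_y$ satisfies, for all $i,j$ and every multi-index $\kappa$,
$$\bigl\||t'|^i|t''|^j\bar P^\kappa u\bigr\|\le C\varepsilon^i\varepsilon_1^j\eta^{-1}n^{1/2}.\tag{1.8}$$

Indeed, $u=\Phi(\xi,H_y)\delta_y$ with $\Phi(\xi,\lambda)=\phi\,\Theta(K_y+\lambda)(K_y+\lambda-z)^{-1}$. We have $|\Phi|\le C\eta^{-1}p(\lambda/\eta)^{1/2}$. Each $\xi$-derivative costs $\rho^{-1}$, and each $\lambda$-derivative costs $\eta^{-1}$.

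Consider operators $U=Z^{*\kappa}\Phi(\xi,H_y)Z^{\kappa'}$. Operators commuting with magnetic translations satisfy $\|U\delta_y\|=\|U^*\delta_y\|$, and the $Z_j,Z_j^*$ are bounded at bounded energy. So $\|U\delta_y\|\le C\|\Phi(\xi,H_y)\delta_y\|$, which (0.7) evaluates.

Multiplying $U\delta_y$ by $t_k$ replaces $U$ by $[x_k,U]$. For the sheared variables $x'$ this is $ih\partial_\xi$, which costs $h/\rho$. For $x''$ it is $\mu^{-1}$ times a linear combination of commutators with $Z_j$ and $Z_j^*$. Each resulting term is of one of two types:

- One factor $Z$ or $Z^*$ is removed, at cost $h\le C\varepsilon_1$.
- One factor is added, and $\Phi$ becomes $\mu^{-1}\bigl(\Phi(\xi,\lambda+2\mu hf_j)-\Phi(\xi,\lambda)\bigr)$. This costs $\mu^{-1}$, since the shift maps Landau levels to Landau levels. If $\eta\ge\mu h$, it costs only $h/\eta$, by the mean value theorem.

This proves (1.8).

*Step 3.* Put $D=A-A_y$, $u=R_y\phi_1e_y$ and $u'=R_y^*\phi_2e_y$. The resolvent identity gives
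$$\langle(R-R_y)\phi_1e_y,\phi_2e_y\rangle=-\langle Du,u'\rangle+\langle RDu,Du'\rangle.$$
We have $|P-\bar P|\le C\mu|t''|^2$ and $\mu\varepsilon_1^2\le\varepsilon_1$. So (1.8) gives $\|Du\|+\|Du'\|\le C\varepsilon\eta^{-1}n^{1/2}$, and the second term is at most $C\varepsilon^2\eta^{-3}n$.

For the first term, let $D_1$ be the part of $D$ that is linear in the next Taylor terms: degree one for $g^{jk}$ and $V$, and degree two for $V_j$. In the gauge where $V_j(y)=0$, the reflection $t\mapsto-t$ preserves $A_y$ and changes the sign of $D_1$. The vectors $u,u'$ have the same parity, so $\langle D_1u,u'\rangle=0$.

The Taylor remainders carry an extra factor
$$1/\log(e+1/|t|)\le C\bigl(|\log h|^{-1}+h^{-1/4}|t|\bigr).$$
Hence (1.8) and $\varepsilon\le Ch^{1/3}$ give $|\langle(D-D_1)u,u'\rangle|\le C\varepsilon|\log h|^{-1}\eta^{-2}n$. Integrating in $z$ and $y$ proves (1.7). ∎

Define
$$\mathcal R=\begin{cases}h,&q\ge3,\\ h+h\int(h^{2/3}+|\lambda|)^{-1/2}d\nu,&q=2,\\ h/\rho_0+\mu h\rho_0,&q=1,\end{cases}\qquad J_\rho=h\rho^{q-1}\int\frac{d\nu}{\rho^2+|\lambda|}.$$
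Summing geometric series, and using (1.4) when $q=1$, we get
$$J_\rho+h\rho^{q-2}\le C\mathcal R,\qquad\sum_\rho J_\rho\le C\mathcal R\quad\text{if }q\ne3.\tag{1.9}$$

**Corollary 1.4.** *The sum of the right side of (1.7) over all $\rho$ and all dyadic $\eta\in[\rho^2,C]$ is at most $C\mathcal R$.*

*Proof.* By (1.4), $\varepsilon_1\int p(\lambda/\eta)\,d\nu\le Ch$. Hence the first terms sum over $\eta$ to at most
$$C\bigl(|\log h|^{-1}+\rho_0^2/\rho^2\bigr)\bigl(J_\rho+h\rho^{q-2}\bigr).$$
The first factor has bounded sum over $\rho$, and (1.9) applies. The last terms in (1.7) sum to at most $Ch$ if $q\ge2$, and to at most $Ch|\log h|^2$ if $q=1$. ∎

## 2. Weak to very strong magnetic field: estimates

### 2.1. Sum rule

Put
$$\vartheta(\eta)=\eta^{1/2}+\Bigl(\frac\eta{\mu h}+\frac{\mu h}\eta\Bigr)^{-1/2},\qquad\mathcal N=\tau\bigl(w^2p(A/\eta)1_{A\le1}\bigr)+\eta^2.$$

**Proposition 2.1.** *Let $\rho>\rho_0$. For each test operator $a$ there is a finite sum $a'$ of test operators such that, for all $\eta\le\rho^2$ and $G\in\eta\mathcal F_\eta$,*
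$$|\Delta(a,G')-\rho^{-2}\Delta(a',G)|\le C\frac h{\rho\eta}\Bigl(\frac h{\rho\eta}+\vartheta(\eta)\Bigr)\mathcal N.\tag{2.1}$$

*Proof.* Write $a=\rho^{-1}\sum_{j\le q}\xi_jb_j$, where $b_j=\phi_{1j}\psi\phi_2$ and $\phi_{1j}=\rho\xi_j|\xi|^{-2}\phi_1$. Set
$$a'=-\frac\rho2\sum_{j,k\le q}\bigl((\partial_k\phi_{1j})\,\psi g_{jk}\,\phi_2+\phi_{1j}\,\psi g_{jk}\,\partial_k\phi_2\bigr).$$
Since $\sum_kg_{jk}\partial_kK_y=2\xi_j$, integration by parts in (0.7) gives $\tau_0(a,G')=\rho^{-2}\tau_0(a',G)$ exactly. We now repeat this calculation for $A$. Proposition 1.2(ii) applies to the $b_j$ as well, since it does not use parity.

*Step 1: trace bounds.* Let $U\in\mathcal O$, $Y=O(1)$ and $|z|\le2\eta$. Then
$$|\tau(UG(A))|\le C\eta\mathcal N,\qquad|\tau(UG'(A))|\le C\mathcal N,\qquad|\tau(\Pi RURY)|\le C|\operatorname{Im}z|^{-2}\mathcal N.\tag{2.2}$$
The first two follow from Proposition 1.2(iii).

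For the third, use the Cauchy–Schwarz inequality with Hilbert–Schmidt norms from $L^2$ to $H^1$. The norms of $wR^*\Pi$ and $wR\Pi Y\Pi$ are at most $C|\operatorname{Im}z|^{-1}\mathcal N^{1/2}$. The norm of $wR\Pi^\perp Y\Pi$ is at most $C\le C\eta^{-1}\mathcal N^{1/2}$.

*Step 2: position operators.* We have
$$\dot x=2\mathsf gP+O(h),\qquad\dot P=-\mu F\dot x+O(1),\qquad\dot\xi=O(1).$$
Also $\dot cP_m=O(1)$ whenever $c$ is a smooth function of $\mathsf g$ and $F$. This is the only use of (0.5) in Sections 1 and 2, and $h|\partial^2c|\le C$ suffices.

We choose operators $X^k$ and $v^k$, $k\le d$, with
$$\dot X^k=v^k+\mathsf r^k,\qquad\mathsf r^k=O(\delta),\qquad\dot v^k=O(\varkappa),\qquad\sum_kg_{jk}v^k=2\xi_j\quad(j\le q).$$

- If $\eta>\mu h$, take $X=x$ and $v=2\mathsf gP$. Then $\delta=h$ and $\varkappa=\mu$.
- If $\eta\le\mu h$, let $\pi$ be the $(g_{jk})$-orthogonal projection onto $\operatorname{Ker}F$, and write $1-\pi=cF$. Take the guiding centre $X=x+\mu^{-1}cP$ and $v=2\pi\mathsf gP$. Then $v$ involves only $\xi$, so $\delta=\mu^{-1}$ and $\varkappa=1$.

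*Step 3: the identity.* Fix $j$, write $b=b_j$ and $g_k=g_{jk}$, and sum over $k$. Cyclicity of the trace gives
$$\tau\bigl(bg_k\,ih^{-1}[G(A),X^k]\bigr)=\tau\bigl(ih^{-1}[X^k,bg_k]\,G(A)\bigr).\tag{2.3}$$
On the right, $ih^{-1}[x_k,b]=-\partial_{\xi_k}b$. Moving $g_k$ next to $\psi$ produces an element of $h\rho^{-2}\mathcal O$. The term $\mu^{-1}cP$, if present, produces an element of $\delta\rho^{-1}\mathcal O$. For both statements we use Proposition 1.2 and $w\ge\rho$. So the right sides of (2.3), summed over $j$, equal $2\rho^{-1}\tau(a'G(A))$ up to $C(h/\rho+\delta)\mathcal N$.

On the left, (1.1) and (1.3) give
$$ih^{-1}[G(A),X^k]=\tfrac12\bigl(v^kG'(A)+G'(A)v^k\bigr)+\mathcal E^k,\qquad\mathcal E^k=\int\Bigl(\tfrac12[R,[R,v^k]]-R\,\mathsf r^kR\Bigr)dm,$$
where now $\int|dm|\le C\eta^2$. Moreover,
$$\tfrac12\bigl(bg_kv^k+v^kbg_k\bigr)-2\xi_jb\in h\rho^{-1}\mathcal O.$$
So the first terms, summed over $j$, contribute $2\rho\,\tau(aG'(A))$ up to $Ch\rho^{-1}\mathcal N$.

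*Step 4: the error $\tau(bg_k\mathcal E^k)$.* Split it as $\tau(\Pi bg_k\mathcal E^k)+\tau(\Pi^\perp bg_k\mathcal E^k)$. Since $\Pi$ commutes with $R$,
$$-\tau\bigl(\Pi bg_k[R,[R,v^k]]\bigr)=\tau\bigl(\Pi[R,b]\,g_k[R,v^k]\bigr)+\tau\bigl(\Pi b[R,g_k][R,v^k]\bigr).$$
In the first trace, $[R,b]=ihR\dot bR$ and
$$g_k[R,v^k]=[R,2\xi_j]-[R,g_k]v^k=O(h|\operatorname{Im}z|^{-2}).$$
The second trace equals $\tau(\Pi RbRY)$ with $Y=-h^2\dot g_kR^2\dot v^k=O(h^2\varkappa|\operatorname{Im}z|^{-2})$. The term with $\mathsf r^k$ has the same form, with $Y=O(\delta)$. By (2.2),
$$|\tau(\Pi bg_k\mathcal E^k)|\le C\Bigl(\frac{h^2}{\rho\eta^2}+\frac{h^2\varkappa}{\eta^2}+\delta\Bigr)\mathcal N.\tag{2.4}$$

If $\lambda_n>C_2$, then $\mathcal E^k_{mn}$ vanishes unless $|\lambda_m|\le\eta$. In that case
$$|\mathcal E^k_{mn}|\le C\lambda_n^{-1}\bigl(h|\dot v^k_{mn}|+\eta|\mathsf r^k_{mn}|\bigr),\qquad|(bg_k)_{nm}|\le C\lambda_n^{-1}\bigl|[A,bg_k]_{nm}\bigr|.$$
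The Cauchy–Schwarz inequality in $n$ gives
$$|\tau(\Pi^\perp bg_k\mathcal E^k)|\le Ch\rho^{-1}(h\varkappa+\eta\delta)\,\tau(1_{|A|\le\eta}).$$
Since $w\ge\rho$, we have $\tau(1_{|A|\le\eta})\le C\rho^{-2}\mathcal N$. So this part also obeys (2.4).

After division by $2\rho$, the total error is at most
$$C\frac h{\rho\eta}\Bigl(\frac\eta\rho+\frac{\eta\delta}h+\frac h{\rho\eta}+\frac{h\varkappa}\eta\Bigr)\mathcal N.$$
In both cases of Step 2 this implies (2.1). ∎

### 2.2. Tauberian estimate

Let $M$ be a large constant, and let $h$ be small in terms of $M$. Constants $C$ do not depend on $M$, while $C_M$ may. Put
$$\eta_\rho=Mh/\rho\quad(\rho>\rho_0),\qquad\eta_{\rho_0}=M\rho_0^2,\qquad\Lambda=(\eta_\rho^2+\lambda^2)^{1/2},$$
$$\theta_\rho(\eta)=(\eta_\rho/\eta)^{1/2}+\vartheta(\eta),\qquad\omega_\rho(\lambda)=\eta_\rho\Lambda^{-1}\theta_\rho(\Lambda).$$
The function $\theta_\rho$ has bounded sum over dyadic $\eta\in[\eta_\rho,C]$, and $|d\log\theta_\rho/d\log\eta|\le\frac12$. Hence, for bounded $\lambda$,
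$$\sum_{\eta\ge\eta_\rho}\frac{\eta_\rho}\eta\theta_\rho(\eta)\,p(\lambda/\eta)\le C\omega_\rho,\qquad\omega_\rho\le C\max(1,\rho'/\rho)^{3/2}\omega_{\rho'}\quad(\rho>\rho_0).\tag{2.5}$$
For the second inequality, consider separately $|\lambda|$ smaller and larger than $\max(\eta_\rho,\eta_{\rho'})$.

Fix a smooth $0\le\Theta_0\le1$, equal to $1$ on $[-C_1,1]$ and supported in $[-C_1-1,2]$. Put
$$S=\sum_\rho\tau\bigl(\chi_\rho^2(\omega_\rho\Theta_0)(A)\bigr),\qquad S_0=\sum_\rho\tau_0(\chi_\rho^2,\omega_\rho\Theta_0).$$

**Proposition 2.2.** *Let $G_\rho$ be supported in $[-C_1-1,2]$, with $|G_\rho^{(k)}|\le C_k\Lambda^{-k}$ for all $k$. Then*
$$\sum_\rho|\Delta(\chi_\rho\psi\chi_\rho,G_\rho)|\le C\mathcal R+CM^{-1}S.$$

*Proof.* Let $\varphi=\varphi^0(\lambda/\rho^2)$, where $\varphi^0\in C_0^\infty(-1,1)$ equals $1$ near $0$. The function $(1-\varphi)G_\rho$ is a sum of dyadic pieces in $\mathcal F_\eta$, $\eta\ge\rho^2$. If $\eta_\rho\ge\rho^2$, which includes $\rho=\rho_0$, then $\varphi G_\rho\in\mathcal F_{\rho^2}$ too. All these pieces are covered by Corollary 1.4.

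Otherwise, let $G_\rho^{(-k)}$ be the $k$-fold primitive of $G_\rho$ from $0$, and put $Q_k=\rho^{-2k}\varphi\,G_\rho^{(-k)}$. Then:

- $Q_0=\varphi G_\rho$ and $Q_N\in\mathcal F_{\rho^2}$;
- $\rho^2Q_{k+1}'-Q_k\in\mathcal F_{\rho^2}$;
- $\rho^2Q_{k+1}$ is a sum of dyadic pieces in $\eta\mathcal F_\eta$, with $\eta_\rho\le\eta\le\rho^2$.

Thus $N$ applications of Proposition 2.1 reduce $\Delta(\chi_\rho\psi\chi_\rho,Q_0)$ to terms covered by Corollary 1.4. By (2.5), the errors total at most
$$CM^{-1}\tau\bigl(w_\rho^2\,\omega_\rho(A)1_{A\le1}\bigr)+Ch\rho.$$

On $\operatorname{supp}\chi_{\rho'}$ we have
$$w_\rho^2\le C\bigl(1_{\rho\asymp\rho'}+|\log h|^{-2}\min(1,\rho/\rho')^2+\rho^2\bigr).$$
So (2.5) gives, pointwise in $(\xi,\lambda)$,
$$\sum_{\rho>\rho_0}w_\rho^2\omega_\rho\le C\sum_{\rho'}\chi_{\rho'}^2\omega_{\rho'}+C|\log h|\,\chi_\infty^2.$$
Apply this to each eigenfunction and use (1.6). ∎

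**Proposition 2.3.** *We have $S_0\le C_M\mathcal R$.*

*Proof.* Put $I_\rho(\lambda)=\int\chi_\rho^2\,\omega_\rho(K_y(\xi)+\lambda)\,d\xi$, and first let $\rho>\rho_0$.

If $|\lambda|\asymp\rho^2$, then $\int\omega_\rho\le C\eta_\rho$ gives $I_\rho\le C\rho^{q-2}\eta_\rho$. Otherwise $|K_y+\lambda|\asymp\rho^2+|\lambda|$, and
$$I_\rho\le C_Mh\rho^{q-1}(\rho^2+|\lambda|)^{-1}\theta_\rho(\rho^2+|\lambda|).$$
In both cases the zone contributes at most $C_MJ_\rho$, which suffices for $q\ne3$ by (1.9).

For $q=3$, the same bounds give $\sum_{\rho>\rho_0}I_\rho(\lambda)\le C_Mh$. Indeed, the terms with $\rho^2\le C|\lambda|$ form a geometric series, and $\sum_\rho\theta_\rho(\rho^2)\le C_M$.

If $\rho_0=h^{1/3}$, the lowest zone contributes at most $C_MJ_{\rho_0}$. If $\rho_0>h^{1/3}$, then by (1.4) it contributes at most $C_M\rho_0^q(\rho_0^2+\mu h)\le C_Mh\rho_0^{q-2}$. ∎

**Theorem 2.4.** *Let $\mu h\le C_0$, and let $\psi$ be bounded with two derivatives. Then*
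$$\Bigl|\tau(\psi1_{A<0})-\int\psi\,\mathcal N^{\rm MW}dx\Bigr|+\tau\bigl((1+|A|/h)^{-2}1_{A\le2}\bigr)\le C\mathcal R.\tag{2.6}$$

*Proof.* Proposition 2.2 with $\psi=1$ and $G_\rho=\omega_\rho\Theta_0$ gives $S\le S_0+C\mathcal R+CM^{-1}S$. Since $S$ is finite, fixing $M$ large yields $S\le C\mathcal R$. Together with (1.2), (1.6) and $(1+|\lambda|/h)^{-2}\le C\omega_\rho$, this bounds the second term in (2.6).

Next, including $\rho=\infty$ in the sums,
$$\psi=\sum\chi_\rho\psi\chi_\rho+\tfrac12\sum[\chi_\rho,[\chi_\rho,\psi]].$$
The last sum has norm at most $C(h/\rho_0)^2\le Ch$, and (1.6) disposes of $\chi_\infty$.

Let $G_\rho$ be $\Theta_0$ times the step function $1_{\lambda<0}$ smoothed at scale $\eta_\rho$. Then $|G_\rho-1_{\lambda<0}|\le C\omega_\rho\Theta_0$ for $\lambda\ge-C_1$. Replacing the step function by $G_\rho$ in each zone therefore costs $CS$ for $A$, and $CS_0$ for the model. Proposition 2.2 bounds the remaining difference. ∎

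## 3. Superstrong magnetic field

Let $\mu h\ge C_0$ with $C_0$ large. Write $x=(s,y)$ for $(x',x'')$, and put $\gamma=(h/\mu)^{1/2}\le h$. Let
$$B=\sum\xi_j\mathsf k^{jk}\xi_k+W=\int^\oplus B_y\,dy,$$
where $B_y$ acts in $L^2(\mathbb R^q)$. For large $|y|$ we have $B_y\ge3$. For bounded $y$, Theorem 2.4 applies to $B_y$ with $r=0$, with a remainder $\mathcal R_y$. In this section put $\mathcal R=(\mu h)^r\int_{|y|\le C}\mathcal R_y\,dy$.

**Theorem 3.1.** *Estimate (2.6) holds with this $\mathcal R$. Moreover, $\tau(1_{A\le b})\le C(\mu h)^rb^{2d}$ for $b\ge1$.*

*Proof. Step 1: factorization.* Let $\pi_0,\pi_\pm$ be the projectors onto the zero, positive and negative spectrum of the Hermitian matrix $i\mathsf g^{1/2}F\mathsf g^{1/2}$. They are $C^2$, and $\pi_-=\overline{\pi_+}$. Put $Z=\sqrt2\,\pi_-\mathsf g^{1/2}P$.

We have $2\pi_-=1-\pi_0-(\pi_+-\pi_-)$, and the last matrix is antisymmetric. So $[P_j,P_k]=i\mu hF_{kj}$ gives
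$$A=B+Z^*Z+h\sum c^kP_k$$
with bounded Lipschitz $c^k$. Each $c^kP_k$ is a combination of $1$, $\xi$, $Z$ and $Z^*$ with bounded coefficients, those of $Z^*$ standing on its right. Hence
$$\|\xi u\|^2+\|Zu\|^2+\|\langle x\rangle^{1/2}u\|^2\le C\langle(A+C)u,u\rangle.\tag{3.1}$$

*Step 2: the parametrix.* The operator $A/(\mu h)$ has the form (0.1) with parameters $(\gamma,\gamma^{-1})$. Let $f_*=\inf_{j,x} f_j$, and take $\Theta\in C_0^\infty(-f_*,f_*)$ equal to $1$ on $[-f_*/2,f_*/2]$. Define $e_x$ and $T$ for $A/(\mu h)$. Proposition 1.1 gives
$$\|T-\Theta(A/\mu h)\|\le C\gamma.\tag{3.2}$$

The vector $e_x$ lies in the lowest Landau level of $A_x$, so the frozen $Z$ annihilates it. Up to a gauge factor independent of $s$, it is a Gaussian in the transversal variables times a Schwartz function of the sheared leaf variables. Both have width $\gamma$ and depend smoothly on $\mathsf g(x)$, $F(y)$ and $W(x)/(\mu h)$.

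Let $\mathcal K$ consist of the operators whose kernels are bounded by $C_k\gamma^{-d}\langle(x-\tilde x)/\gamma\rangle^{-k}$ for every $k$. By Young's inequality, each $U\in\mathcal K$ is bounded. Its restriction $U_y:L^2(\mathbb R^q)\to L^2(\mathbb R^d)$ to a leaf satisfies
$$h^d\|U_y\|^2\le C(\mu h)^rh^q.\tag{3.3}$$
The description of $e_x$ gives, for Lipschitz $c$,
$$T^*\in\mathcal K,\qquad[c,T^*]\in\gamma\mathcal K,\qquad[\xi_j,T^*]\in h\mathcal K,\qquad ZT^*\in h\mathcal K.$$
For the last inclusion, unfreezing $Z$ costs $\gamma(\mu h)^{1/2}+\mu\gamma^2=2h$.

Consequently, for $J=T^*$ and for $J=T^*\psi$,
$$AJ-JB=hL,\qquad L=\sum_iD_i^*U_iD_i',\tag{3.4}$$
where $U_i\in\mathcal K$, $D_i$ is $1$ or a component of $\xi$ or $Z$, and $D_i'$ is $1$ or a component of $\xi$.

*Step 3: counting.* Let $1\le b\le f_*\mu h/2$, and put $U=T^*1_{|\xi|\le C\sqrt b}\,1_{|x|\le Cb}$ with $C$ large. By (3.1) and (3.2), $\|u-Uu\|\le\frac12\|u\|$ on the range of $1_{A\le b}$. So (3.3) gives
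$$\tau(1_{A\le b})\le4\|U\|_2^2\le C(\mu h)^rb^{2d}.$$
For larger $b$, use (1.2).

*Step 4: comparison of projectors.* Let $J_{mn}(y)$ and $L_{mn}(y)$ be the matrix elements between $u_m$ and the eigenfunctions of $B_y$, whose eigenvalues we call $b_n$. Then $(\lambda_m-b_n)J_{mn}=hL_{mn}$. By (3.1), (3.3) and (3.4),
$$h^d\sum_m\Bigl(|J_{mn}|^2+\frac{|L_{mn}|^2}{\lambda_m+C}\Bigr)\le C(\mu h)^rh^q\quad(b_n\le3),\qquad\int\sum_n\frac{|L_{mn}|^2}{b_n+C}\,dy\le C\quad(\lambda_m\le2).\tag{3.5}$$

Put $\omega(\lambda)=(1+|\lambda|/h)^{-2}$. If $b_n\le3$ and $\lambda_m,b_n$ lie on opposite sides of $0$, then
$$|J_{mn}|^2\le C\omega(b_n)\Bigl(|J_{mn}|^2+\frac{|L_{mn}|^2}{\lambda_m+C}\Bigr).$$
If $b_n\le3$ and $\lambda_m\le2$, the same bound holds for $\omega(\lambda_m)|J_{mn}|^2$. If $b_n>3$ and $\lambda_m\le2$, then $|J_{mn}|^2\le Ch^2|L_{mn}|^2/(b_n+C)$.

Let $E=1_{A<0}$ and $Q=1_{B<0}$. Sum these bounds using (3.5), Step 3, and (2.6) for $B_y$. This gives
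$$\|EJQ^\perp\|_2^2+\|E^\perp JQ\|_2^2+\|\omega(A)^{1/2}1_{A\le2}J\|_2^2\le C\mathcal R.\tag{3.6}$$
By (3.2), the last term with $J=T^*$ bounds the second term in (2.6).

For $J=T^*$ and $\tilde J=T^*\psi$, orthogonality in the Hilbert–Schmidt inner product gives
$$\langle EJ,E\tilde J\rangle_2-\langle JQ,\tilde JQ\rangle_2=\langle EJQ^\perp,E\tilde JQ^\perp\rangle_2-\langle E^\perp JQ,E^\perp\tilde JQ\rangle_2.$$
The right side is at most $C\mathcal R$ by (3.6). By (3.2), the first term on the left is $\tau(\psi E)$ up to $C\gamma(\mu h)^r$.

The second term on the left is $h^d\int\operatorname{Tr}(Q_y\psi J_y^*J_yQ_y)\,dy$. The operator $J_y^*J_y$ has kernel $\langle e_{(s',y)},e_{(s,y)}\rangle$. Move the freezing point of the first vector to $(s,y)$. This changes the operator by at most $C\gamma^{1-2r}$ in norm. By (0.6), the new kernel is $(2\pi\gamma^2)^{-r}\mathsf f(y)$ times that of the parametrix of $\Theta^2(B_y/\mu h)$.

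Proposition 1.1 now shows that the second term equals
$$(2\pi)^{-r}(\mu h)^r\int\mathsf f(y)\,h^q\operatorname{Tr}(\psi Q_y)\,dy$$
up to $C\gamma(\mu h)^r$. Apply Theorem 2.4 to each $B_y$. Only $\alpha=0$ contributes to (0.8), so (2.6) follows. ∎

## 4. Main theorem

### 4.1. Localization

We return to the local setting of Section 0.2. By a partition of unity we may assume that $\psi\ge0$ is supported in $\mathcal B_1$, where $\mathcal B_k=B(\bar x,k\varrho)$ and $\varrho$ is small.

Outside $\mathcal B_3$, use cutoffs to interpolate $\mathsf g$ to $\mathsf g(\bar x)$, $V_j$ to its linearization, and $W$ to $0$. The cutoff for $V_j$ depends only on $x''$. Then add $s\sigma(x)$ to $W$, where $s\in[1,2]$ and $\sigma\ge0$ is smooth, zero on $\mathcal B_2$, positive outside $\mathcal B_3$ and on $\partial\mathcal B_3$, and equal to $|x|$ for large $x$.

This defines a global operator $\tilde A$ that agrees with $A$ on $\mathcal B_2$. Theorem 2.4 or Theorem 3.1 applies to it, with a remainder $\mathcal R$.

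**Proposition 4.1.** *We have $|\tau(\psi1_{A<0})-\tau(\psi1_{\tilde A<0})|\le C\mathcal R$.*

*Proof.* Choose $k_0\ge1$ with $\tilde A+k_0^2\ge1$, and put $k=(\lambda+k_0^2)^{1/2}$. Let $u\in C_0^\infty(\mathcal B_1)$. By finite speed of propagation, $\cos\bigl(t(\tilde A+k_0^2)^{1/2}\bigr)u$ is supported in $\mathcal B_2$ for $|t|\le3\epsilon/h$. It therefore solves the wave equation for $A$ as well.

Projecting onto bounded spectral intervals of $A$, we get $G(A)u=G(\tilde A)u$ whenever $G$ is an even function of $k$ whose Fourier transform is integrable and supported in $|t|\le3\epsilon/h$.

Let $\kappa>0$ be an even Schwartz function with integral $1$ and Fourier support in $[-\epsilon,\epsilon]$. Put $\kappa_h=h^{-1}\kappa(\cdot/h)$. Let $0\le\kappa_0\in C_0^\infty(\epsilon,3\epsilon)$ have integral $1$. Define
$$G=\kappa_h*1_{|k|<k_0},\qquad G_1=\kappa_h*\bigl(1+\bigl||k|-k_0\bigr|/h\bigr)^{-N},\qquad G_0=\int\kappa_0(t)\cos(tk/h)\,dt.$$
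For real $k$ we have $|G-1_{\lambda<0}|\le CG_1$. For imaginary $k$ we have $1+|G|+|G_1|\le Ch^{-1}G_0$ and $G_0\ge1$. So, for all real $\lambda$,
$$|G-1_{\lambda<0}|\le CG_1+Ch^{-1}G_0^2.$$
The difference to be estimated is therefore at most $C\tau\bigl(G_1(\tilde A)+h^{-1}G_0(\tilde A)^2\bigr)$. For $k\ge1$,
$$G_1+h^{-1}G_0^2\le C\bigl(1+|k-k_0|/h\bigr)^{-N}.$$
Use (2.6) for $\lambda\le2$, and the polynomial counting bounds for $\lambda>2$. ∎

### 4.2. Remainder estimates

**Theorem 4.2.** *Let (0.3)–(0.5) hold, let $h$ be small, and let $\mu\ge1$.*

(i) *If $q\ge3$, then*
$$\mathsf R^{\rm MW}\le C\bigl(h^{1-d}+\mu^rh^{1-r-q}\bigr).$$

(ii) *If $q=2$, then $\mathsf R^{\rm MW}\le Ch^{1-d}\bigl((1+\mu h)^r+\mathcal I\bigr)$, where*
$$\mathcal I=(\mu h)^r\sum_\alpha\int_{\mathcal B\cap\{|W_\alpha|\le1\}}(h^{2/3}+|W_\alpha|)^{-1/2}dx.$$
*In particular, the estimate in (i) holds under microhyperbolicity. Without it,*
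$$\mathsf R^{\rm MW}\le Ch^{1-d}+C\mu h^{5/3-d}(1+\mu h)^{r-1}.$$

(iii) *If $q=1$, then*
$$\mathsf R^{\rm MW}\le\begin{cases}C\mu^{1/2}h^{1-d}+C\mu h^{4/3-d},&h^{-1/2}\le\mu\le h^{-1},\\ C\mu^rh^{r+1/3-d},&\mu\ge h^{-1}.\end{cases}$$

*Proof.* Theorems 2.4 and 3.1 and Proposition 4.1 give $\mathsf R^{\rm MW}\le Ch^{-d}\mathcal R$. Statements (i) and (iii) follow from the definitions of $\mathcal R$ and $\rho_0$.

For (ii), we use
$$\int_1^2(h^{2/3}+|\lambda+s\sigma|)^{-1/2}ds\le C(h^{2/3}+|\lambda|+\sigma)^{-1/2}.$$
At most $C\bigl(1+(\mu h)^{-r}\bigr)$ indices $\alpha$ contribute, on a bounded set of $x$. So some $s\in[1,2]$ gives $\mathcal R\le Ch\bigl((1+\mu h)^r+\mathcal I\bigr)$.

Under (0.9), each integral in $\mathcal I$ is bounded, so $\mathcal I\le C(1+\mu h)^r$. In general, use (1.4) for bounded $\mu h$, and the bound $h^{-1/3}$ on the integrand for large $\mu h$. ∎

**Remark 4.3.** For $q=1$ our estimates lose in two places, even under (0.9). Each of the $O(|\log h|)$ zones contributes a term of order $h$, and the freezing errors are too large near $\rho_0$.

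**Problem 4.4.** Prove (0.2) for microhyperbolic $q=1$ by a sum rule in the microhyperbolic direction.

## References

[CL] E. Cárdenas, L. Lafleche, *Commutator estimates and quantitative local Weyl's law for Schrödinger operators with non-smooth potentials*, arXiv:2501.01381.

[Ch] L. Charles, *On the spectrum of non degenerate magnetic Laplacian*, arXiv:2109.05508.

[CdV] Y. Colin de Verdière, *L'asymptotique de Weyl pour les bouteilles magnétiques*, Comm. Math. Phys. 105 (1986).

[CSS] J.-M. Combes, R. Schrader, R. Seiler, *Classical bounds and limits for energy distributions of Hamilton operators in electromagnetic fields*, Ann. Physics 111 (1978).

[DS] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

[HS] E. M. Harrell II, J. Stubbe, *Trace identities for commutators, with applications to the distribution of eigenvalues*, arXiv:0903.0563.

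[I1] V. Ivrii, *Multidimensional magnetic Schrödinger operator. II. Non-full-rank case*, arXiv:math/0510328.

[I2] V. Ivrii, *Microlocal Analysis, Sharp Spectral Asymptotics and Applications*, Springer, 2019, Chapter 20.

[LSY] E. H. Lieb, J. P. Solovej, J. Yngvason, *Asymptotics of heavy atoms in high magnetic fields. II*, Comm. Math. Phys. 161 (1994).

[St] J. Stubbe, *Universal monotonicity of eigenvalue moments and sharp Lieb–Thirring inequalities*, arXiv:0810.1573.
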